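\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\oc}{\mathord{!}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\X}{\mathbb{X}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\allowdisplaybreaks

\begin{document}

\title[Additive Enrichment via Eckmann--Hilton]{Additive Enrichment from Coderelictions via the Eckmann--Hilton Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential Categories, Codereliction, Additive Enrichment, Bialgebra Modality, Eckmann--Hilton Argument}

\begin{abstract}
Models of Differential Linear Logic are enriched over commutative monoids. Lemay showed that this need not be assumed: a monoidal bialgebra modality with a pre-codereliction already makes the base an additive symmetric monoidal category. In this paper we give a short proof of that theorem directly from the axioms. The idea is that $\oc(B)\otimes\oc(B)$ contains two orthogonal copies of $B$ as retracts, which is enough for an Eckmann--Hilton argument. We never compute $\oc(f+g)$, on which the original proof rests. Nor do we use the monoidal rule of the pre-codereliction, (co)associativity, (co)commutativity, or that the monoid structure maps are $\oc$-coalgebra morphisms. We also show that the induced enrichment is the only one on the underlying category, and we recover Lemay's characterization of differential linear categories.
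\end{abstract}

\maketitle

\section{Introduction}

The Differential Linear Logic of Ehrhard and Regnier \cite{ER} has its semantics in the differential categories of Blute, Cockett, and Seely \cite{BCS}. Its multiplicative and exponential fragment is modelled by differential \emph{linear} categories. Such a category has three ingredients: sums and zeros of maps, a monoidal coalgebra modality $\oc$, and a codereliction $\eta_A: A\to\oc(A)$, which interprets differentiation.

Sums enter the axioms of a codereliction through the Leibniz rule, and zeros through the constant rule. Building on Fiore's axiomatization \cite{Fiore}, Blute, Cockett, Lemay, and Seely showed that both rules are redundant \cite{BCLS}. Lemay then proved that the enrichment can itself be reconstructed \cite[Thm 5.1]{Lemay}. Given a monoidal bialgebra modality and a pre-codereliction, one defines $f+g$ by placing the convolution of $\oc(f)$ and $\oc(g)$ between $\eta$ and the dereliction $\varepsilon$, and this makes the base an additive symmetric monoidal category.

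The difficult axiom is associativity. Convolution is associative, but a nested sum has $\varepsilon$ and $\eta$ standing between its two convolutions. Lemay's proof, which is the only one we know of, removes them by first establishing
\begin{equation}\label{eq:conv}
\oc(f+g)=\Delta;(\oc(f)\otimes\oc(g));\nabla
\end{equation}
with a string diagram computation. Associativity is then inherited from convolution.

The purpose of this paper is to prove the same theorem without (\ref{eq:conv}). We keep the easy parts of Lemay's approach: composition preserves sums by naturality, and the unit law comes from $\oc(0)=\e;\un$. We then show in one line that every operation on maps which is natural in the codomain is the sum of its restrictions to the axes. Commutativity, associativity, and a formula for $\nabla;\varepsilon$ are three instances of this, and the last one gives additivity of the monoidal product. Much of the structure of a monoidal bialgebra modality goes unused. In fact, (\ref{eq:conv}) does not even follow from the axioms that we use (Ex \ref{ex:rel}).

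The key step is a variant of the argument of Eckmann and Hilton \cite{EH}, as it is used in the classical construction of sums from biproducts, a construction going back to Mac Lane \cite{MacLane}. The closest statement we know is due to Garner and Sch\"appi \cite[Prop 6]{GS}, who obtain an enrichment over commutative monoids from a natural counital comultiplication $A\to A+A$. Ferguson and Janelidze \cite[Sec 1.1]{FJ} similarly determine natural transformations from their one-variable restrictions, assuming jointly epic inclusions. In our setting there may be no products or coproducts, and the two inclusions of $B$ into $\oc(B)\otimes\oc(B)$ need not be jointly epic. Our observation is that neither is required. The map $\varepsilon\otimes\e+\e\otimes\varepsilon$ on which the argument turns also appears in \cite[App A]{BCLS} and \cite[Sec 6]{Lemay}, where the enrichment is already given.

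\medskip
\textbf{Outline:} Section \ref{sec:background} recalls the definitions and labels the equations that we need. Section \ref{sec:main} proves the main theorem, without appeal to any result from the literature. Section \ref{sec:diff} draws the consequences for differential linear categories.

\section{Monoidal Bialgebra Modalities and Pre-Coderelictions}\label{sec:background}

This background section fixes notation, for which we follow \cite{Lemay}. Composition is diagrammatic, so $f;g$ means $f$ followed by $g$. As is customary, $\X$ is a symmetric strict monoidal category, with product $\otimes$, unit $I$, and symmetry $\sigma$. We drop subscripts that can be inferred, and both composition and $\otimes$ bind more tightly than $+$.

A \textbf{coalgebra modality} is a comonad $(\oc,\delta,\varepsilon)$ on $\X$ with natural transformations $\Delta_A:\oc(A)\to\oc(A)\otimes\oc(A)$ and $\e_A:\oc(A)\to I$ that make each $\oc(A)$ a cocommutative comonoid and each $\delta_A$ a comonoid morphism. A \textbf{monoidal coalgebra modality} has in addition a symmetric monoidal functor structure $\m_{A,B}:\oc(A)\otimes\oc(B)\to\oc(A\otimes B)$ and $\m_I:I\to\oc(I)$, such that $\delta$, $\varepsilon$, $\Delta$, $\e$ are monoidal transformations and $\Delta$, $\e$ are $\oc$-coalgebra morphisms. Here $\oc(A)$, $\oc(A)\otimes\oc(A)$, and $I$ are $\oc$-coalgebras via $\delta$, $(\delta\otimes\delta);\m$, and $\m_I$ respectively. Of these axioms we only need the following:
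\begin{gather}
\Delta;(1\otimes\e)=1=\Delta;(\e\otimes 1) \tag{A1}\label{A1}\\
\delta;\oc(\varepsilon)=1 \qquad\qquad \delta;\oc(\e)=\e;\m_I \tag{A2}\label{A2}\\
\m;\varepsilon=\varepsilon\otimes\varepsilon \qquad\qquad \m;\e=\e\otimes\e \tag{A3}\label{A3}
\end{gather}

A \textbf{monoidal bialgebra modality} \cite[Sec 4]{Lemay} is a monoidal coalgebra modality with natural transformations $\nabla_A:\oc(A)\otimes\oc(A)\to\oc(A)$ and $\un_A:I\to\oc(A)$, subject to three requirements. First, $\nabla$ and $\un$ are $\oc$-coalgebra morphisms. Second, they make $\oc(A)$ a commutative monoid and, together with $\Delta$ and $\e$, a bimonoid. In particular:
\begin{equation}
(1\otimes\un);\nabla=1=(\un\otimes 1);\nabla \qquad\qquad \un;\e=1_I \tag{A4}\label{A4}
\end{equation}
Third, $\m$ distributes over the monoid structure. This means that the following equations hold, along with their mirror images:
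\begin{equation}
\begin{gathered}
(\nabla_B\otimes 1_{\oc(C)});\m_{B,C}=w;\nabla_{B\otimes C}\\
(\un_B\otimes 1_{\oc(C)});\m_{B,C}=\e_C;\un_{B\otimes C}
\end{gathered}\tag{A5}\label{A5}
\end{equation}
where $w:\oc(B)\otimes\oc(B)\otimes\oc(C)\to\oc(B\otimes C)\otimes\oc(B\otimes C)$ is the composite
\[
w:=(1\otimes 1\otimes\Delta_C);(1\otimes\sigma\otimes 1);(\m_{B,C}\otimes\m_{B,C}).
\]

Finally, a \textbf{pre-codereliction} \cite[Sec 3]{Lemay} is a natural transformation $\eta_A:A\to\oc(A)$ satisfying the monoidal rules $(\eta\otimes 1);\m=(1\otimes\varepsilon);\eta$ and $(1\otimes\eta);\m=(\varepsilon\otimes 1);\eta$, which we will not need, and the linear rule:
\begin{equation}
\eta;\varepsilon=1 \tag{A6}\label{A6}
\end{equation}

\section{Additive Enrichment}\label{sec:main}

We now come to the main theorem. As in \cite{BCS,Lemay}, a category is \textbf{additive} if its homsets are commutative monoids and composition preserves $+$ and $0$ in each variable. An \textbf{additive symmetric monoidal category} is one in which $\otimes$ also preserves $+$ and $0$ in each variable.

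\begin{thm}[{Lemay \cite[Thm 5.1]{Lemay}}]\label{thm:main}
Suppose that a symmetric monoidal category $\X$ has a monoidal bialgebra modality with a pre-codereliction $\eta$. Then $\X$ is an additive symmetric monoidal category, in which the sum of $f,g:A\to B$ and the zero map $A\to B$ are:
\[
f+g:=\eta_A;\Delta_A;(\oc(f)\otimes\oc(g));\nabla_B;\varepsilon_B
\qquad\quad
0_{A,B}:=\eta_A;\e_A;\un_B;\varepsilon_B
\]
\end{thm}

\begin{proof}
For each object $B$, define $\iota_1,\iota_2:B\to\oc(B)\otimes\oc(B)$ and $\pi_1,\pi_2:\oc(B)\otimes\oc(B)\to B$ as follows, writing $\pi_i^B$ when the object matters:
\[
\iota_1:=\eta\otimes\un\qquad \iota_2:=\un\otimes\eta\qquad
\pi_1:=\varepsilon\otimes\e\qquad \pi_2:=\e\otimes\varepsilon
\]
By (\ref{A1}) we have $\Delta;\pi_i=\varepsilon$.

\medskip\noindent
\emph{Step 1: Composition.} Let $k:A'\to A$ and $h:B\to B'$. By naturality of the structural maps:
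\begin{align*}
k;(f+g);h&=\eta;\Delta;\big(\oc(k;f;h)\otimes\oc(k;g;h)\big);\nabla;\varepsilon=k;f;h+k;g;h\\
k;0;h&=\eta;\oc(k);\e;\un;\oc(h);\varepsilon=0
\end{align*}

\medskip\noindent
\emph{Step 2: Unit law.} By Step 1, $\varepsilon_A;0_{A,B}$ and $\e_A;0_{I,B}$ are both equal to $0_{\oc(A),B}$. So by (\ref{A2}):
\[
\oc(0_{A,B})=\delta;\oc(\varepsilon_A;0_{A,B})=\delta;\oc(\e_A;0_{I,B})=\e_A;\m_I;\oc(0_{I,B})
\]
Precompose this with $\un_A$. The left side becomes $\un_B$ by naturality, and $\un_A;\e_A=1_I$ by (\ref{A4}). This gives the first equality below, and substituting it back gives the second:
\begin{equation}\label{eq:zero}
\un_B=\m_I;\oc(0_{I,B})\qquad\qquad \oc(0_{A,B})=\e_A;\un_B
\end{equation}
By (\ref{eq:zero}) and (\ref{A4}) we have $(\oc(f)\otimes\oc(0));\nabla=\oc(f)\otimes\e$ and $(\oc(0)\otimes\oc(f));\nabla=\e\otimes\oc(f)$. So by naturality of $\varepsilon$:
\begin{equation}\label{eq:axes}
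(\oc(f)\otimes\oc(0));\nabla;\varepsilon=\pi_1;f\qquad\quad
(\oc(0)\otimes\oc(f));\nabla;\varepsilon=\pi_2;f
\end{equation}
Since $\eta;\Delta;\pi_i=\eta;\varepsilon=1$ by (\ref{A6}), precomposing (\ref{eq:axes}) with $\eta;\Delta$ gives $f+0=f=0+f$.

\medskip\noindent
\emph{Step 3: Commutativity and associativity.} The composite $\iota_i;\pi_i$ is the monoidal product of $\eta;\varepsilon=1_B$ and $\un;\e=1_I$. For $i\neq j$, the composite $\iota_i;\pi_j$ is the monoidal product, in one order or the other, of $\eta;\e:B\to I$ and $\un;\varepsilon:I\to B$. Either product equals $\eta;\e;\un;\varepsilon$, which is the definition of $0$. Together with Steps 1 and 2, this gives:
\begin{equation}\label{eq:orth}
\iota_i;\pi_i=1\qquad\quad \iota_i;\pi_j=0\quad(i\neq j)\qquad\quad \iota_i;(\pi_1+\pi_2)=1
\end{equation}

Fix objects $A$ and $X$. By a \emph{natural operation} we mean a rule $\Phi$ which, for every object $B$, sends maps $f_1,\dots,f_n:A\to B$ to a map $\Phi(f_1,\dots,f_n):X\to B$, in such a way that $\Phi(f_1,\dots,f_n);h=\Phi(f_1;h,\dots,f_n;h)$ for all $h:B\to B'$. We claim that every natural operation splits as a sum:
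\begin{equation}\label{eq:split}
\Phi(f_1,\dots,f_n)=\Phi(f_1,0,\dots,0)+\Phi(0,f_2,\dots,f_n)
\end{equation}
Indeed, let $t:=\Phi(f_1;\iota_1,\ f_2;\iota_2,\ \dots,\ f_n;\iota_2)$. By naturality of $\Phi$ and (\ref{eq:orth}), the left side of (\ref{eq:split}) is $t;(\pi_1+\pi_2)$ and the right side is $t;\pi_1+t;\pi_2$. These agree by Step 1.

The operations $(f,g)\mapsto g+f$ and $(f,g,h)\mapsto(f+g)+h$ are natural by Step 1. So (\ref{eq:split}) and the unit law give:
\begin{gather*}
g+f=(0+f)+(g+0)=f+g\\
(f+g)+h=\big((f+0)+0\big)+\big((0+g)+h\big)=f+(g+h)
\end{gather*}
Thus $\X$ is an additive category. The operation $(f,g)\mapsto(\oc(f)\otimes\oc(g));\nabla;\varepsilon$ is also natural, because $\nabla$ and $\varepsilon$ are. Taking $f=g=1$ in (\ref{eq:split}) and using (\ref{eq:axes}), we get:
\begin{equation}\label{eq:nabla}
\nabla;\varepsilon=\pi_1+\pi_2
\end{equation}

\medskip\noindent
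\emph{Step 4: Monoidal product.} Fix an object $C$. For the zero, (\ref{A6}), (\ref{A3}), and (\ref{A5}) give:
\[
(\un_B;\varepsilon_B)\otimes 1_C=(\un_B\otimes\eta_C);\m;\varepsilon=\eta_C;\e_C;\un_{B\otimes C};\varepsilon_{B\otimes C}=0
\]
Since $0_{A,B}\otimes 1_C$ factors through this map, it is $0$ by Step 1.

For the sum, (\ref{A3}) and naturality of $\sigma$ give:
\begin{align*}
w;\pi_1^{B\otimes C}&=(1\otimes 1\otimes\Delta_C);(1\otimes\sigma\otimes 1);(\varepsilon_B\otimes\varepsilon_C\otimes\e_B\otimes\e_C)\\
&=\pi_1^B\otimes(\Delta_C;\pi_1^C)=\pi_1^B\otimes\varepsilon_C
\end{align*}
In the same way, $w;\pi_2^{B\otimes C}=\pi_2^B\otimes\varepsilon_C$. Therefore:
\[
(\pi_1+\pi_2)\otimes\varepsilon_C
\overset{(\ref{eq:nabla}),(\ref{A3})}{=}(\nabla_B\otimes 1);\m;\varepsilon
\overset{(\ref{A5})}{=}w;\nabla;\varepsilon
\overset{(\ref{eq:nabla})}{=}\pi_1\otimes\varepsilon_C+\pi_2\otimes\varepsilon_C
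\]
Given $f,g:A\to B$, the map $p:=f;\iota_1+g;\iota_2$ satisfies $p;\pi_1=f$ and $p;\pi_2=g$ by (\ref{eq:orth}). Precomposing the last display with $p\otimes\eta_C$ thus yields $(f+g)\otimes 1_C=f\otimes 1_C+g\otimes 1_C$.

Lastly, for any $k:C\to D$ we have $f\otimes k=(f\otimes 1_C);(1_B\otimes k)$ and $k\otimes f=\sigma;(f\otimes k);\sigma$. So by Step 1, the monoidal product preserves sums and zeros in each variable, which completes the proof.
\end{proof}

The proof used nothing beyond functoriality of $\oc$, naturality of $\varepsilon$, $\eta$, $\Delta$, $\e$, $\nabla$, $\un$, and the equations (\ref{A1})--(\ref{A6}). So the theorem holds under these hypotheses alone. Moreover, (\ref{A3}) and (\ref{A5}) were needed only for the monoidal product. The next example shows that these hypotheses do not imply (\ref{eq:conv}), so that identity is not implicit in our argument.

\begin{exa}\label{ex:rel}
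Take the category of sets and relations with the finite multiset modality and its usual codereliction \cite{BCS,BCLS}. Here $\varepsilon$ relates $[a]$ to $a$, the relation $\e$ is defined only on the empty multiset, and $\eta$ and $\un$ are their converses. Keep all of this structure, but replace the multiplication by the natural transformation
\[
\nabla':=(1\otimes\e)\cup(\e\otimes 1).
\]
Then (\ref{A4}) still holds, because $\e;\un\subseteq 1$. So does (\ref{A5}), because (\ref{A1}) and (\ref{A3}) give $w;(1\otimes\e)=(1\otimes\e\otimes 1);\m$ and $w;(\e\otimes 1)=(\e\otimes 1\otimes 1);\m$. The other equations do not mention the multiplication. The convolution $\Delta;(\oc(f)\otimes\oc(g));\nabla'$ is $\oc(f)\cup\oc(g)$, and so $f+g=f\cup g$. Now let $f=\{(a,b)\}$ and $g=\{(a,c)\}$ with $b\neq c$. The pair $([a,a],[b,c])$ lies in $\oc(f\cup g)$ but not in $\oc(f)\cup\oc(g)$, so (\ref{eq:conv}) fails.
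\end{exa}

\section{Differential Linear Categories Revisited}\label{sec:diff}

We close by deriving the characterization of differential linear categories from the identities above. We first need that the enrichment is unique. For enrichments compatible with $\otimes$ this was shown in \cite[Sec 6]{Lemay}, and (\ref{eq:split}) makes that assumption unnecessary.

\begin{cor}\label{cor:unique}
In the setting of Thm \ref{thm:main}, the category $\X$ has exactly one additive structure.
\end{cor}
\begin{proof}
Let $(+',0')$ be an additive structure. Then $0'=0;0'=0$. The operation $+'$ is natural, so (\ref{eq:split}) gives $f+'g=(f+'0)+(0+'g)=f+g$.
\end{proof}

We use one published result \cite[Prop 1 and 2]{BCLS}. In the present terminology it says that every monoidal coalgebra modality on an additive symmetric monoidal category is a monoidal bialgebra modality, with the \textbf{canonical} monoid structure:
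\begin{equation}\label{eq:can}
\nabla=(\delta\otimes\delta);\m;\oc(\pi_1+\pi_2)\qquad\qquad \un=\m_I;\oc(0)
\end{equation}
A \textbf{codereliction} for a monoidal bialgebra modality is a pre-codereliction which satisfies the chain rule $\eta;\delta=(\un\otimes\eta);(\delta\otimes\eta);\nabla$. A \textbf{differential linear category} is an additive symmetric monoidal category with a monoidal coalgebra modality and a codereliction for the structure (\ref{eq:can}), which also satisfies the constant rule $\eta;\e=0$ and the Leibniz rule $\eta;\Delta=\iota_1+\iota_2$. This agrees with the definition by deriving transformations \cite[Thm 4]{BCLS}.

\begin{thm}[{Lemay \cite[Thm 8.1]{Lemay}}]
To give a differential linear category is the same as to give a symmetric monoidal category, a monoidal bialgebra modality on it, and a codereliction.
\end{thm}
\begin{proof}
A differential linear category provides such data by the result just quoted. Conversely, given such data, Thm \ref{thm:main} supplies the enrichment. The given $\un$ is the canonical one by (\ref{eq:zero}). So is the given $\nabla$, by (\ref{A2}), the fact that $\nabla$ is a $\oc$-coalgebra morphism, and (\ref{eq:nabla}):
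\[
\nabla=\nabla;\delta;\oc(\varepsilon)=(\delta\otimes\delta);\m;\oc(\nabla;\varepsilon)=(\delta\otimes\delta);\m;\oc(\pi_1+\pi_2)
\]
The two remaining rules are known to be automatic \cite[Lemma 6 and Prop 4]{BCLS}, and we check them for completeness. By naturality, $\eta;\e=\eta;\oc(0);\e=0;\eta;\e=0$. By (\ref{eq:orth}) we have $(\iota_1+\iota_2);\pi_i=1$, so naturality, (\ref{eq:zero}), and (\ref{A1}) give:
\begin{align*}
\eta;\Delta&=(\iota_1+\iota_2);\eta;\Delta;(\oc(\pi_1)\otimes\oc(\pi_2))\\
&=\eta;\Delta;(1\otimes\oc(0))+\eta;\Delta;(\oc(0)\otimes 1)=\iota_1+\iota_2
\end{align*}
So we have a differential linear category. The two constructions are mutually inverse: we have just seen that $\nabla$ and $\un$ are recovered, and the enrichment is recovered by Cor \ref{cor:unique}.
\end{proof}

\end{document}
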